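# The Master Equation with Absorption: a Proof without Linearization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Di Persio, Garbelli and Ricciardi on the existence and uniqueness of a classical solution to the Master Equation of Mean Field Games in a bounded domain with Dirichlet conditions. The proof uses neither the linearized system nor Fokker–Planck equations with distributional data. It rests on one stability estimate for the nonlinear system, applied twice.

## 1. Introduction

Mean Field Games (MFG), introduced in [9, 14], describe the equilibria of a continuum of small players. Suppose that a player leaves the game on reaching the boundary of a bounded domain $\Omega$. Then the value function $u$ and the distribution $m$ of the remaining players solve

$$
\begin{cases}
-u_t-\mathrm{tr}(a(x)D^2u)+H(t,x,Du)=F(t,x,m(t)),\\
m_t-\sum_{i,j}\partial^2_{ij}(a_{ij}(x)m)-\mathrm{div}(mH_p(t,x,Du))=0,\\
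m(t_0)=m_0,\qquad u(T)=G(\cdot,m(T)),\qquad u_{|\partial\Omega}=m_{|\partial\Omega}=0 .
\end{cases}\tag{1.1}
$$

Since mass is lost, $m_0$ ranges over the subprobability measures. The function

$$U(t_0,x,m_0):=u(t_0,x)\tag{1.2}$$

is expected to solve the *Master Equation*

$$
\begin{cases}
-\partial_tU-\mathrm{tr}(a(x)D_x^2U)+H(t,x,D_xU)-\displaystyle\int_\Omega \mathrm{tr}\big(a(y)D_yD_mU(t,x,m,y)\big)\,dm(y)\\
\qquad+\displaystyle\int_\Omega D_mU(t,x,m,y)\cdot H_p\big(t,y,D_xU(t,y,m)\big)\,dm(y)=F(t,x,m)\quad\text{for }0\le t<T,\\
U(T,x,m)=G(x,m),\\
U(t,x,m)=0\ \text{ for }x\in\partial\Omega,\qquad \dfrac{\delta U}{\delta m}(t,x,m,y)=0\ \text{ for }y\in\partial\Omega .
\end{cases}\tag{1.3}
$$

In the absence of a boundary, classical solutions were constructed by Chassagneux, Crisan and Delarue [5] and by Cardaliaguet, Delarue, Lasry and Lions [3]. The method of [3] was adapted to Neumann conditions by Ricciardi [19], to invariant domains by Zitridis [21], and to nonlocal diffusions by Jakobsen and Rutkowski [11]. Jackson and Mészáros [10] follow another route in the whole space, through estimates on three derivatives of the $N$-player Nash system. For games and control problems with absorption, see [2, 4].

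The well-posedness of (1.3) is due to Di Persio, Garbelli and Ricciardi [7], who also follow [3]. The main task is to differentiate $U$ with respect to $m$. They develop a theory of the Fokker–Planck equation in negative Hölder spaces and solve the linearized MFG system there. They then take derivatives of Dirac masses as initial data, and show by a Taylor expansion that the resulting kernel is $\frac{\delta U}{\delta m}$. Its continuity and its boundary values require further arguments.

Here we prove the same existence and uniqueness theorem without these steps. Monotonicity shows that a function which almost solves (1.1) is close to the solution (Proposition 4.3). We apply this fact twice.

1. The solution starting from $m_0$ almost solves the problem starting from $m_0+\mu$. This bounds the first differences of $U$.
2. If $u_{ij}$ starts from $m_0+i\mu+j\nu$, then $u_{10}+u_{01}-u_{00}$ almost solves the problem for $u_{11}$. This bounds the second differences of $U$.

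The second bound makes $U$ differentiable in $m$. The first holds in a norm dual to the $\mathcal C^{2+\alpha}$ functions vanishing on $\partial\Omega$. By the Hahn–Banach theorem, $\frac{\delta U}{\delta m}(t,x,m,\cdot)$ is then such a function, which gives its regularity and its boundary condition together. For uniqueness we evaluate a second solution along the characteristics already constructed, so no further nonlinear equation has to be solved.

Several ingredients are borrowed. Definition (1.2) and the verification argument come from [3, 7], and the stability estimate is a variant of the computation of Lasry and Lions [14]. Bounds of the error by the residual are used in the numerical analysis of MFG [18, 20]. Deriving $\mathcal C^{1,1}$ regularity from second differences is classical; see [8] for potential games. Lipschitz bounds in negative norms are used in mean field control in [6]. Our gradient bound uses a device of Amann and Crandall [1], and our uniqueness argument is modeled on that of Ma, Protter and Yong [17].

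Our auxiliary estimates differ from those of [7] in two respects. First, [7] asserts $\mathcal C^{2+\alpha}$ bounds that are uniform up to $t=T$. These fail in general under its hypotheses (Remark 5.4), and we prove them with the sharp factor $(T-t)^{-\alpha/2}$. Second, we show that the mixed derivative $D_x^2D_y^2\frac{\delta U}{\delta m}$ is bounded and Lipschitz in $m$, but we do not prove its Hölder continuity in $(x,y)$. This derivative does not occur in (1.3).

Section 2 contains the hypotheses and the main theorem. Section 3 reduces well-posedness to the regularity of $U$. Section 4 proves the stability estimate, and Section 5 deduces the regularity.

## 2. Notation and assumptions

Fix $T>0$ and $\alpha\in(0,1)$. As in [7], $\Omega\subset\mathbb R^d$ is the *closure* of a bounded connected open set with $\mathcal C^{2+\alpha}$ boundary. We write

$$L\phi=\mathrm{tr}(aD^2\phi),\qquad \mathcal L_b\phi=-\phi_t-L\phi+b\cdot D\phi,\qquad \langle\mu,\phi\rangle=\int_\Omega\phi\,d\mu,$$

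and we often omit the arguments $(t,x)$ of $H$, $F$ and $G$.

### 2.1. Hölder spaces

The norm of $\mathcal C^\beta(\Omega)$ is $\|\cdot\|_\beta$, and $\mathcal C^{\beta,D}$ is the subspace of functions vanishing on $\partial\Omega$. On $\mathcal C^{2+\alpha}$ we also use the norms

$$\|\xi\|_{(r)}=\|\xi\|_2+r^{\alpha/2}[D^2\xi]_\alpha,\qquad r\ge0,$$

where $[\cdot]_\alpha$ is the Hölder seminorm.

On a cylinder $[t_0,\tau]\times\Omega$, the parabolic Hölder norm is $\|\cdot\|_{\beta/2,\beta}$, and $\|z\|_{0,1}=\sup_t\|z(t)\|_1$. Let $q=\frac{d+2}{1-\alpha}$. We call $W$ the space of functions with $z,z_t,Dz,D^2z\in L^q$ that vanish for $x\in\partial\Omega$. It embeds in $\mathcal C^{\frac{1+\alpha}2,1+\alpha}$, and $\|\cdot\|_W$ denotes the sum of the Sobolev norm and this Hölder norm.

### 2.2. Subprobability measures

Let $\mathcal P$ be the set of nonnegative Borel measures on $\Omega$ of mass at most one. For a finite signed measure $\mu$, set

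$$\|\mu\|_\flat=\sup\{\langle\mu,\xi\rangle:\ \|\xi\|_\infty\le1,\ \mathrm{Lip}(\xi)\le1\},\qquad |\mu|_r=\sup\{\langle\mu,\xi\rangle:\ \xi\in\mathcal C^{2+\alpha,D},\ \|\xi\|_{(r)}\le1\}.$$

The distance $\mathbf d_1(m,m')=\|m-m'\|_\flat$ metrizes weak convergence and makes $\mathcal P$ compact. We abbreviate $\|\mu\|_*=|\mu|_1$; this is the quantity $\|\mu\|_{-(2+\alpha),D}$ of [7]. The definitions give $|\mu|_r\le|\mu|_0\le C\|\mu\|_\flat$ and, for $t_0<t\le T$,

$$|\mu|_{T-t_0}\le|\mu|_{t-t_0}\le\omega(t)\,|\mu|_{T-t_0},\qquad \omega(t):=\Big(\frac{T-t_0}{t-t_0}\Big)^{\alpha/2}.\tag{2.1}$$

The derivative $\frac{\delta V}{\delta m}$ of $V:\mathcal P\to\mathbb R$, when it exists, is the continuous function on $\mathcal P\times\Omega$ such that

$$\lim_{s\downarrow0}\frac{V(m+s(m'-m))-V(m)}s=\Big\langle m'-m,\frac{\delta V}{\delta m}(m,\cdot)\Big\rangle\qquad\text{for all }m,m'\in\mathcal P .$$

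We put $D_mV=D_y\frac{\delta V}{\delta m}$.

### 2.3. Assumptions and main result

For a kernel $k(x,y)$, let $\|k\|_{\beta,2+\alpha}$ be the $\mathcal C^{2+\alpha}$ norm of the map $y\mapsto k(\cdot,y)\in\mathcal C^\beta$. This is the sense in which these norms are used in [7].

**Hypotheses 2.1.**

1. The matrix $a$ is symmetric, uniformly elliptic and of class $\mathcal C^{1+\alpha}$.
2. $H$ is smooth on $[0,T]\times\Omega\times\mathbb R^d$, and $0<H_{pp}\le CI$.
3. $F$ and $G$ are monotone: $\langle m-m',F(t,\cdot,m)-F(t,\cdot,m')\rangle\ge0$, and likewise for $G$.
4. $\|F(\cdot,\cdot,m)\|_{\alpha/2,\alpha}+\|G(\cdot,m)\|_{2+\alpha}\le C$ for all $m\in\mathcal P$.
5. The kernels $\frac{\delta F}{\delta m}(t,\cdot,m,\cdot)$ and $\frac{\delta G}{\delta m}(\cdot,m,\cdot)$ are bounded in $\|\cdot\|_{\alpha,2+\alpha}$ and $\|\cdot\|_{2+\alpha,2+\alpha}$ respectively. In the same norms, they are Lipschitz in $m$ for $\|\cdot\|_*$. The constants are uniform in $t$ and $m$.
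6. Both kernels vanish for $y\in\partial\Omega$, and $G$ vanishes for $x\in\partial\Omega$.

All of these conditions are assumed in [7]. Its additional monotonicity condition on distributions is not needed. Conditions 5 and 6 say that the maps $m\mapsto F(t,\cdot,m)\in\mathcal C^\alpha$ and $m\mapsto G(\cdot,m)\in\mathcal C^{2+\alpha}$ have bounded, Lipschitz derivatives with respect to $\|\cdot\|_*$. In particular,

$$\|F(t,\cdot,m)-F(t,\cdot,m')\|_\alpha+\|G(\cdot,m)-G(\cdot,m')\|_{2+\alpha}\le C\|m-m'\|_* .\tag{2.2}$$

**Definition 2.2.** A function $V:[0,T]\times\Omega\times\mathcal P\to\mathbb R$ is *regular* if:

- $V$, $D_xV$, $\frac{\delta V}{\delta m}$ and $D_mV$ are jointly continuous for $t\le T$;
- $D_x^2V$ and $D_yD_mV$ are jointly continuous for $t<T$;
- $\frac{\delta V}{\delta m}=0$ for $y\in\partial\Omega$.

It is a *classical solution* if, in addition, $\partial_tV$ is continuous for $t<T$ and (1.3) holds.

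To state the estimates, set

$$N_r(k)=\sup_y\|k(\cdot,y)\|_{(r)}+\sup_x\|k(x,\cdot)\|_{(r)}+\|D_x^2D_y^2k\|_{L^\infty},$$

where the last derivative is a weak one.

**Theorem 2.3.** *Under Hypotheses 2.1, the function $U$ in (1.2) is well defined and is the unique classical solution of (1.3). Moreover, $K=\frac{\delta U}{\delta m}$ also vanishes for $x\in\partial\Omega$. There is a constant $C$ such that, for all $t<T$ and $m,m'\in\mathcal P$,*

$$
\begin{aligned}
\|U(t,\cdot,m)\|_{(T-t)}+N_{T-t}\big(K(t,\cdot,m,\cdot)\big)&\le C,\\
N_{T-t}\big(K(t,\cdot,m',\cdot)-K(t,\cdot,m,\cdot)\big)&\le C\,\mathbf d_1(m,m').
\end{aligned}\tag{2.3}
$$

### 2.4. Linear estimates

We collect the facts we need from classical linear parabolic theory.

**Lemma 2.4.** *Let $0\le t_0<\tau\le T$, let $b$ and $f$ be bounded Borel functions on $[t_0,\tau]\times\Omega$, and let $g\in\mathcal C^{2,D}$. There is a unique $z\in W$ with $\mathcal L_bz=f$ and $z(\tau)=g$, and:*

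**(a)** $\|z\|_\infty\le\|g\|_\infty+\int_{t_0}^\tau\|f(t)\|_\infty\,dt$. *This holds for every solution in $W$, whatever the regularity of $z(\tau)$.*

**(b)** $\|z\|_W\le C(\|f\|_{L^q}+\|g\|_2)$.

*If $b\in\mathcal C^{\alpha/2,\alpha}$, then also:*

**(c)** *If $\tau=T$ and $|f|\le\varepsilon\,\omega(t)$, then $\|z\|_{0,1}\le C(\varepsilon+\|g\|_2)$.*

**(d)** *If $f\in\mathcal C^{\alpha/2,\alpha}$ and $g\in\mathcal C^{2+\alpha,D}$, then $z\in\mathcal C^{1,2}([t_0,\tau)\times\Omega)$ and $\|z(t)\|_{(\tau-t)}\le C(\|f\|_{\alpha/2,\alpha}+\|g\|_{2+\alpha})$.*

**(e)** *If $b=0$, $g=0$, and $f$ is continuous and vanishes for $x\in\partial\Omega$, then $\sup_t\|z(t)\|_{2+\alpha}\le C\sup_t\|f(t)\|_\alpha$.*

*The constants do not depend on $t_0$ or $\tau$. They depend on $b$ through a bound on $\|b\|_\infty$ in (b), and on $\|b\|_{\alpha/2,\alpha}$ in (c) and (d).*

*Proof.* Solvability and (b) are [13, Theorem IV.9.1 and its Corollary], applied to $z-g$. Part (a) is the maximum principle for strong solutions [15, Chapter VII], and (e) is [16, Theorem 5.1.13].

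For (c), we may assume $g=0$ by (b). The Green function satisfies

$$|D_x\Gamma(s,x;t,y)|\le C(t-s)^{-\frac{d+1}2}e^{-c|x-y|^2/(t-s)}$$

by [13, Theorem IV.16.3]. Hence

$$\|Dz(s)\|_\infty\le C\varepsilon\int_s^T(t-s)^{-1/2}\omega(t)\,dt\le C\varepsilon\int_s^T(t-s)^{-\frac{1+\alpha}2}dt\le C\varepsilon,$$

and (a) bounds $z$ itself.

For (d), normalize $\|f\|_{\alpha/2,\alpha}+\|g\|_{2+\alpha}=1$ and set $w=z-g$. Then $\|\mathcal L_bw\|_{\alpha/2,\alpha}\le C$, and $|w|\le C(\tau-t)$ by (a). Regularity for $t<\tau$ follows from [13, Theorem IV.5.2] after a cutoff in time. Put $\rho=\sqrt{\tau-t}$. The local Schauder estimate up to the lateral boundary [13, Theorem IV.10.1], rescaled to cylinders of radius $\rho$, gives

$$\sum_{j\le2}\rho^j\|D^jw(t)\|_\infty+\rho^{2+\alpha}[D^2w(t)]_\alpha\le C\Big(\sup_{[t,\tau]\times\Omega}|w|+\rho^2\|\mathcal L_bw\|_{\alpha/2,\alpha}\Big)\le C\rho^2 .$$

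Dividing by $\rho^2$ proves (d). ∎

## 3. Well-posedness of the Master Equation

We first specify the meaning of (1.1). Let $b$ be a bounded drift, extended by zero outside $\Omega$. Extend $a$ to a bounded, Lipschitz, uniformly elliptic matrix on $\mathbb R^d$. Under $\mathbb P_y$, let $X$ be the weak solution of

$$dX_t=-b(t,X_t)\,dt+\sqrt{2a(X_t)}\,dB_t,\qquad X_{t_0}=y,$$

given by Girsanov's theorem, and let $\theta$ be its hitting time of $\partial\Omega$. For a signed measure $\mu$, define the flow $m=M(b,\mu)$ by

$$m(t_0)=\mu,\qquad m(t)=\int_\Omega\mathbb P_y(X_t\in\cdot\,,\ t<\theta)\,\mu(dy)\quad\text{for }t>t_0 .$$

The flow is linear in $\mu$ and preserves $\mathcal P$. For $t>t_0$ the variable $X_t$ has a density, so $m(t)$ has one too and $\mathbb P_y(\theta=t)=0$. It follows that $t\mapsto m(t)$ is $\mathbf d_1$-continuous when $\mu\in\mathcal P$ does not charge $\partial\Omega$.

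Itô's formula holds for functions in $W$ [12, Section 2.10]. It gives, for $t_0\le s<\tau\le T$ and $\phi\in W$ with $\mathcal L_b\phi$ bounded,

$$\langle m(\tau),\phi(\tau)\rangle+\int_s^\tau\langle m,\mathcal L_b\phi\rangle\,dt=\langle m(s),\phi(s)\rangle .\tag{3.1}$$

This is the weak form of the Fokker–Planck equation with absorption. Taking $\mathcal L_b\phi=0$ shows that it determines $m(\tau)$ from $m(s)$.

A *solution of (1.1)* is a pair $(u,m)$ in which $u\in W$ satisfies the first equation and the terminal condition, and $m=M(H_p(Du),m_0)$. Its restriction to $[t,T]$ is a solution starting from $(t,m(t))$. We set $U(T,\cdot,\cdot)=G$. If solutions exist and are unique, then

$$U(t,x,m(t))=u(t,x)\qquad\text{for }t_0\le t\le T.\tag{3.2}$$

**Theorem 3.1.** *Suppose that (1.1) has a unique solution for every $(t_0,m_0)$, that $u\in\mathcal C^{1,2}([t_0,T)\times\Omega)$, and that $U$ is regular. Then $U$ is the unique classical solution of (1.3).*

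*Proof.* Let $(u,m)$ start from $(t_0,m_0)$, where $m_0(\partial\Omega)=0$. Such measures are dense in $\mathcal P$. Put $b=H_p(Du)$. If $V$ is regular and $t<T$, then

$$V(t+h,x,m(t+h))-V(t+h,x,m(t))=\langle m(t+h)-m(t),\xi_h\rangle,$$

where

$$\xi_h=\int_0^1\frac{\delta V}{\delta m}\big(t+h,x,(1-s)m(t)+s\,m(t+h),\cdot\big)\,ds\in\mathcal C^{2,D}.$$

By (3.1), this difference equals $\int_t^{t+h}\langle m(s),L\xi_h-b(s)\cdot D\xi_h\rangle\,ds$. As $h\downarrow0$, $\xi_h$ tends to $\frac{\delta V}{\delta m}(t,x,m(t),\cdot)$ in $\mathcal C^2$. Therefore

$$\lim_{h\downarrow0}\frac{V(t+h,x,m(t+h))-V(t+h,x,m(t))}h=\big\langle m(t),\mathrm{tr}(aD_yD_mV)-b\cdot D_mV\big\rangle .\tag{3.3}$$

*Existence.* Take $V=U$ and $t=t_0$. By (3.2) and (3.3), the function $U(\cdot,x,m_0)$ has at $t_0$ the right derivative

$$u_t(t_0,x)-\big\langle m_0,\mathrm{tr}(aD_yD_mU)-H_p(D_xU)\cdot D_mU\big\rangle .$$

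By the equation for $u$, this is the value $S(t_0,x,m_0)$ that (1.3) prescribes for $\partial_tU$. The function $S$ is continuous on $[0,T)\times\Omega\times\mathcal P$. A continuous function with a continuous right derivative is $\mathcal C^1$, so

$$U(t,x,m_0)-U(0,x,m_0)=\int_0^tS(s,x,m_0)\,ds\qquad\text{for }t<T.$$

By density this holds for all $m_0\in\mathcal P$, which proves the equation. The terminal and boundary conditions hold by construction and by regularity.

*Uniqueness.* Let $V$ be a classical solution, and set $v(t,x)=V(t,x,m(t))$ with the same flow $m$. By (3.3) and the equation for $V$, we have $v\in\mathcal C^{1,2}([t_0,T)\times\Omega)$ and

$$\mathcal L_0v+H(Dv)=F(m(t))+\big\langle m(t),D_mV\cdot(H_p(Du)-H_p(Dv))\big\rangle .$$

Thus $z=v-u$ satisfies $|\mathcal L_0z(t,x)|\le C\|Dz(t)\|_\infty$. It is continuous, and it vanishes for $t=T$ and for $x\in\partial\Omega$. Lemma 2.4(a), applied on $[t_0,\tau]$ with $\tau\uparrow T$, identifies $z$ with the solution in $W$ having the same data. Lemma 2.4(b) on $[s,T]$ then gives

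$$\|Dz(s)\|_\infty^q\le C\int_s^T\|Dz(t)\|_\infty^q\,dt .$$

By Gronwall's lemma, $z=0$. Hence $V(t_0,\cdot,m_0)=U(t_0,\cdot,m_0)$, and $V=U$ by density. ∎

The next two sections verify the assumptions of Theorem 3.1. The constants in them do not depend on $(t_0,m_0)$.

## 4. The Fokker–Planck equation and the MFG system

### 4.1. The Fokker–Planck equation

Let $m_0\in\mathcal P$, $m=M(b,m_0)$ and $m'=M(b',m_0)$. Subtracting the identities (3.1) for $m$ and $m'$ gives

$$\langle(m-m')(\tau),\phi(\tau)\rangle+\int_{t_0}^\tau\langle m-m',\mathcal L_b\phi\rangle\,dt=\int_{t_0}^\tau\langle m',(b'-b)\cdot D\phi\rangle\,dt .\tag{4.1}$$

**Lemma 4.1.** *With constants as in Lemma 2.4:*

**(i)** $|m(\tau)-m(s)|_0\le C|\tau-s|$.

**(ii)** $\|m(\tau)-m'(\tau)\|_*\le C\int_{t_0}^\tau\langle m',|b'-b|\rangle\,dt$.

**(iii)** *If $b\in\mathcal C^{\alpha/2,\alpha}$, then $\|M(b,\mu)(\tau)\|_*\le C|\mu|_{\tau-t_0}$ for every signed measure $\mu$.*

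*Proof.* For (i), use a test function independent of time in (3.1).

Next let $\xi\in\mathcal C^{2+\alpha,D}$ with $\|\xi\|_{2+\alpha}\le1$, and solve $\mathcal L_b\phi=0$, $\phi(\tau)=\xi$. Lemma 2.4(b) bounds $D\phi$, so (4.1) gives (ii). For (iii), we have $\langle M(b,\mu)(\tau),\xi\rangle=\langle\mu,\phi(t_0)\rangle$ by (3.1), and $\|\phi(t_0)\|_{(\tau-t_0)}\le C$ by Lemma 2.4(d). ∎

### 4.2. The MFG system and Lipschitz regularity of $U$

Given $(t_0,m_0)$ with $t_0<T$, write $m^v=M(H_p(Dv),m_0)$.

**Proposition 4.2.** *System (1.1) has a solution with $\|u\|_W\le C$. It satisfies $u\in\mathcal C^{1,2}([t_0,T)\times\Omega)$ and $\|u(t)\|_{(T-t)}\le C$.*

*Proof. Step 1: a truncated system.* Let $H^N=\max(-N,\min(H,N))$. To a function $v$ with $v$ and $Dv$ continuous, associate the solution $z\in W$ of

$$\mathcal L_0z=F(m^v)-H^N(Dv),\qquad z(T)=G(m^v(T)).$$

This map is continuous for $\|\cdot\|_{0,1}$, by Lemma 4.1(ii), (2.2) and Lemma 2.4(b). Its range is bounded in $W$, hence relatively compact for $\|\cdot\|_{0,1}$. Schauder's theorem gives a fixed point $u$.

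*Step 2: a bound independent of $N$.* Freeze $f=F(m^u)$ and $g=G(m^u(T))$. For $\sigma\in[0,1]$, the same fixed point argument gives $u_\sigma\in W$ with

$$\mathcal L_0u_\sigma+H^N(Du_\sigma)=\sigma f+(1-\sigma)H^N(0),\qquad u_\sigma(T)=\sigma g .$$

We choose $u_0=0$ and $u_1=u$. Since $H^N$ is locally Lipschitz, $w=u_\sigma-u_{\sigma'}$ solves a linear equation with bounded drift and source $(\sigma-\sigma')(f-H^N(0))$. Lemma 2.4(a) gives $\|w\|_\infty\le C|\sigma-\sigma'|$, and in particular $\|u_\sigma\|_\infty\le C$.

We have $|H^N(p)|\le C(1+|p|^2)$ uniformly in $N$. We also have the Gagliardo–Nirenberg inequality $\|Dz\|_{L^{2q}}^2\le C\|z\|_\infty\|z\|_W$. By Lemma 2.4(b),

$$\|w\|_W\le C\big(1+\|Dw\|_{L^{2q}}^2+\|Du_{\sigma'}\|_{L^{2q}}^2\big)\le C_1\big(1+|\sigma-\sigma'|\,\|w\|_W+\|u_{\sigma'}\|_W\big).$$

The middle term can be absorbed when $|\sigma-\sigma'|\le1/(2C_1)$. Going from $0$ to $1$ in steps of this size yields $\|u\|_W\le C$, independently of $N$. For large $N$ we then have $H^N(Du)=H(Du)$, so $(u,m^u)$ solves (1.1).

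Finally, $F(m^u)-H(Du)$ is bounded in $\mathcal C^{\alpha/2,\alpha}$ by Hypothesis 4, (2.2) and Lemma 4.1(i). Lemma 2.4(d) gives the remaining claims. ∎

The next result is the central estimate. It compares two flows with the same initial measure.

**Proposition 4.3.** *Let $(u,m)$ solve (1.1) and let $v\in W$, with $\|u\|_W,\|v\|_W\le R$. Define the residuals*

$$h=\mathcal L_0v+H(Dv)-F(m^v),\qquad k=v(T)-G(m^v(T)).$$

*Assume that $h$ is bounded, that $|h|\le\varepsilon\,\omega(t)$, and that $\|k\|_2\le\varepsilon$. Then*

$$\|v-u\|_{0,1}+\sup_t\|m^v(t)-m(t)\|_*\le C_R\,\varepsilon .$$

*In particular, the solution of (1.1) is unique.*

*Proof.* Set $z=v-u$, $m'=m^v$, $b=H_p(Du)$ and $b'=H_p(Dv)$. With $f=F(m')-F(m)$ and $g=G(m'(T))-G(m(T))$, we have

$$\mathcal L_0z+H(Dv)-H(Du)=f+h,\qquad z(T)=g+k.\tag{4.2}$$

Since $H$ is uniformly convex in $p$ on bounded sets, there is $c=c_R>0$ such that

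$$\mathcal L_bz\le f+h,\qquad \mathcal L_{b'}z\ge f+h+c|Dz|^2 .$$

For a flow $n$, write $[n;f,g]=\int_{t_0}^T\langle n,f\rangle\,dt+\langle n(T),g\rangle$. Let $E^2=\int_{t_0}^T\langle m',|Dz|^2\rangle\,dt$. Using $z$ in (3.1) for both flows gives

$$[m';f+h,g+k]+cE^2\le\langle m_0,z(t_0)\rangle\le[m;f+h,g+k].$$

Monotonicity says that $[m'-m;f,g]\ge0$. Hence $cE^2\le[m-m';h,k]$.

Now solve $\mathcal L_b\phi=h$, $\phi(T)=k$. Lemma 2.4(c) gives $\|D\phi\|_\infty\le C\varepsilon$. Since $|b'-b|\le C|Dz|$, identity (4.1) and the Cauchy–Schwarz inequality give

$$cE^2\le[m-m';h,k]=\int_{t_0}^T\langle m',(b'-b)\cdot D\phi\rangle\,dt\le C\varepsilon E .$$

Thus $E\le C\varepsilon$, and Lemma 4.1(ii) gives $\sup_t\|m'(t)-m(t)\|_*\le C\varepsilon$. By (2.2), $\|f\|_\infty+\|g\|_2\le C\varepsilon$.

Finally, (4.2) is a linear equation for $z$ with the Hölder drift $\int_0^1H_p(Du+sDz)\,ds$. Since $\omega\ge1$, Lemma 2.4(c) gives $\|z\|_{0,1}\le C\varepsilon$. ∎

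**Corollary 4.4.** *Let $(u,m)$ and $(u',m')$ be the solutions starting at time $t_0$ from $m_0$ and $m_0+\mu$. Then*

$$\|u'-u\|_{0,1}\le C|\mu|_{T-t_0},\qquad\|m'(t)-m(t)\|_*\le C|\mu|_{t-t_0},\qquad\|u'-u\|_W\le C|\mu|_0 .\tag{4.3}$$

*Moreover, $U$ is continuous on $[0,T]\times\Omega\times\mathcal P$.*

*Proof.* Regard $v=u$ as an approximate solution of the problem starting from $m_0+\mu$. Its flow is $n=m+M(H_p(Du),\mu)$, and Lemma 4.1(iii) gives $\|n(t)-m(t)\|_*\le C|\mu|_{t-t_0}$. Its residuals are

$$h=F(m)-F(n),\qquad k=G(m(T))-G(n(T)).$$

By (2.1) and (2.2), Proposition 4.3 applies with $\varepsilon=C|\mu|_{T-t_0}$. This proves the first two bounds. The third follows from them by Lemma 2.4(b), applied to the equation for $u'-u$.

In particular, $U$ is Lipschitz in $(x,m)$, uniformly in time. By (3.2), (4.3) and Lemma 4.1(i),

$$|U(t,x,m_0)-U(t_0,x,m_0)|\le C|m(t)-m_0|_0+|u(t,x)-u(t_0,x)|\le C(t-t_0)^{1/2}.\qquad∎$$

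## 5. Second differences and differentiability of $U$ with respect to the measure

For a family $(w_{ij})_{i,j\in\{0,1\}}$, write

$$\Delta_1w=w_{10}-w_{00},\qquad\Delta_2w=w_{01}-w_{00},\qquad\Delta_{12}w=w_{11}-w_{10}-w_{01}+w_{00}.$$

We use two elementary rules. For any bilinear product,

$$\Delta_{12}(\beta w)=\beta_{11}\Delta_{12}w+(\Delta_{12}\beta)w_{00}+(\beta_{11}-\beta_{10})\Delta_1w+(\beta_{11}-\beta_{01})\Delta_2w .\tag{5.1}$$

If $\Phi$ has a bounded, Lipschitz derivative on a bounded convex set, then

$$\|\Delta_{12}\Phi(w)\|\le C\big(\|\Delta_{12}w\|+\|\Delta_1w\|\,\|\Delta_2w\|\big).\tag{5.2}$$

To see this, put $w_{sj}=(1-s)w_{0j}+sw_{1j}$. Then $w_{s1}-w_{s0}=\Delta_2w+s\Delta_{12}w$, and

$$\Delta_{12}\Phi(w)=\int_0^1\Big(\Phi'(w_{s1})\Delta_{12}w+\big(\Phi'(w_{s1})-\Phi'(w_{s0})\big)\Delta_1w\Big)ds .$$

Rule (5.2) applies to $F$ and $G$ with the norms in (2.2). It also applies to $H$ and $H_p$, both pointwise and in the algebra $\mathcal C^{\alpha/2,\alpha}$.

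A *parallelogram* with sides $\mu,\nu$ is a family of four measures $m_0+i\mu+j\nu\in\mathcal P$, with $i,j\in\{0,1\}$. Let $(u_{ij},m_{ij})$ be the solutions of (1.1) starting from these measures at time $t_0$.

**Proposition 5.1.** *For every parallelogram,*

$$\|\Delta_{12}u\|_{0,1}\le C|\mu|_{T-t_0}\|\nu\|_\flat,\qquad\|\Delta_{12}m(t)\|_*\le C|\mu|_{t-t_0}\|\nu\|_\flat .$$

*Proof.* Put $A=|\mu|_{T-t_0}$ and $B=\|\nu\|_\flat$. Define

$$v_{11}=u_{10}+u_{01}-u_{00},\qquad v_{ij}=u_{ij}\ \text{ for }(i,j)\ne(1,1),$$

so that $\Delta_{12}v=0$. Let $b_{ij}=H_p(Dv_{ij})$ and $n_{ij}=M(b_{ij},m_0+i\mu+j\nu)$. Then $n_{ij}=m_{ij}$ for $(i,j)\neq(1,1)$. By (4.3) and (5.2),

$$|\Delta_1b|+|b_{11}-b_{01}|\le CA,\qquad\|\Delta_2b\|_{\alpha/2,\alpha}+|b_{11}-b_{10}|\le CB,\qquad|\Delta_{12}b|\le CAB .$$

*Step 1: the flows.* Fix $\tau>t_0$ and $\xi\in\mathcal C^{2+\alpha,D}$ with $\|\xi\|_{2+\alpha}\le1$. Solve $\mathcal L_{b_{ij}}\phi_{ij}=0$ with $\phi_{ij}(\tau)=\xi$. The functions $\phi_{ij}$ are bounded in $W$. Their differences vanish at time $\tau$ and satisfy

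$$\mathcal L_{b_{10}}\Delta_1\phi=-\Delta_1b\cdot D\phi_{00},\qquad\mathcal L_{b_{01}}\Delta_2\phi=-\Delta_2b\cdot D\phi_{00},$$

and, by (5.1),

$$\mathcal L_{b_{11}}\Delta_{12}\phi=-\Delta_{12}b\cdot D\phi_{00}-(b_{11}-b_{10})\cdot D\Delta_1\phi-(b_{11}-b_{01})\cdot D\Delta_2\phi .$$

Parts (b) and (d) of Lemma 2.4 give, in this order,

$$\|\Delta_1\phi\|_W\le CA,\qquad\|\Delta_2\phi\|_W+\|\Delta_2\phi(t_0)\|_{(\tau-t_0)}\le CB,\qquad\|\Delta_{12}\phi\|_W\le CAB .$$

By (3.1), $\langle n_{ij}(\tau),\xi\rangle=\langle m_0+i\mu+j\nu,\phi_{ij}(t_0)\rangle$. Rule (5.1) then gives

$$\langle\Delta_{12}n(\tau),\xi\rangle=\langle m_0+\mu+\nu,\Delta_{12}\phi(t_0)\rangle+\langle\nu,\Delta_1\phi(t_0)\rangle+\langle\mu,\Delta_2\phi(t_0)\rangle .$$

The first two terms are bounded by $CAB$, and the last by $CB|\mu|_{\tau-t_0}$. Since $A\le|\mu|_{\tau-t_0}$, we obtain

$$\|\Delta_{12}n(\tau)\|_*\le CB\,|\mu|_{\tau-t_0}.\tag{5.3}$$

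*Step 2: the residuals.* Regard $v_{11}$ as an approximate solution of the problem starting from $m_0+\mu+\nu$. The residuals of the other three functions $v_{ij}$ are zero, and $\Delta_{12}v=0$. So the residuals of $v_{11}$ are

$$h=\Delta_{12}H(Dv)-\Delta_{12}F(n),\qquad k=-\Delta_{12}G(n(T)).$$

By (5.2), (4.3), (5.3) and (2.1),

$$|h|\le CB|\mu|_{t-t_0}\le CAB\,\omega(t),\qquad\|k\|_2\le CAB .$$

Proposition 4.3 gives $\|u_{11}-v_{11}\|_{0,1}+\sup_t\|m_{11}(t)-n_{11}(t)\|_*\le CAB$. Since $\Delta_{12}u=u_{11}-v_{11}$ and $\Delta_{12}m=\Delta_{12}n+m_{11}-n_{11}$, both claims follow. ∎

The next corollary is needed only for the estimates (2.3) in the variable $x$. Existence and uniqueness do not depend on it.

**Corollary 5.2.** *We have $\|\Delta_1u(t_0)\|_{(T-t_0)}\le C|\mu|_0$ and $\|\Delta_{12}u(t_0)\|_{(T-t_0)}\le C|\mu|_0\|\nu\|_\flat$.*

*Proof.* We first show that $F(t,x,m)$ does not depend on $m$ when $x\in\partial\Omega$. Let $y\in\Omega$, let $m$ have mass less than one and atoms at $x$ and $y$, and put $k=\frac{\delta F}{\delta m}(t,\cdot,m,\cdot)$. Monotonicity in the direction $\delta_y+s\delta_x$, together with $k(\cdot,x)=0$, gives

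$$k(y,y)+s\,k(x,y)\ge0\qquad\text{for all }s\in\mathbb R .$$

Thus $k(x,y)=0$. Such measures $m$ are dense, which proves the claim.

Now let $(\Delta,\eta)$ be either $(\Delta_1,|\mu|_0)$ or $(\Delta_{12},|\mu|_0\|\nu\|_\flat)$. Then

$$\mathcal L_0\Delta u=\Delta F(m)-\Delta H(Du),\qquad\Delta u(T)=\Delta G(m(T)).$$

By (4.3), Proposition 5.1, (2.2) and (5.2),

$$\sup_t\|\Delta F(m(t))\|_\alpha+\|\Delta G(m(T))\|_{2+\alpha}+\|\Delta H(Du)\|_\infty\le C\eta .$$

Lemma 2.4(b) gives $\|\Delta u\|_W\le C\eta$. By (4.3) and (5.2), it follows that $\|\Delta H(Du)\|_{\alpha/2,\alpha}\le C\eta$. We conclude by linearity: apply Lemma 2.4(e) to the source $\Delta F(m)$, which vanishes on $\partial\Omega$, and Lemma 2.4(d) to the remaining data. ∎

We now pass from differences to derivatives.

**Lemma 5.3.** *Let $V:\mathcal P\to\mathbb R$ be continuous, with $|\Delta_{12}V|\le\Lambda\|\mu\|_\flat\|\nu\|_\flat$ on every parallelogram. For $m,\sigma\in\mathcal P$ and $0<s\le1$, set*

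$$J_s(m,\sigma)=\frac{V((1-s)m+s\sigma)-V((1-s)m)}s .$$

*Then $K=\frac{\delta V}{\delta m}$ exists, and*

$$|J_s(m,\sigma)-\langle\sigma,K(m,\cdot)\rangle|\le2\Lambda s.\tag{5.4}$$

*Proof.* First let $\sigma=\frac1N\sum_{i=1}^n\delta_{y_i}$ with $n\le N$. Pass from $(1-s)m$ to $(1-s)m+s\sigma$ by adding the atoms $\frac sN\delta_{y_i}$ one at a time. Every intermediate measure lies within distance $2s$ of $(1-\frac sN)m$. By hypothesis, the $i$-th increment of $V$ therefore differs from $\frac sNJ_{s/N}(m,\delta_{y_i})$ by at most $2\Lambda s^2/N$. Summing over $i$ gives

$$\Big|J_s(m,\sigma)-\int_\Omega J_{s/N}(m,\delta_y)\,\sigma(dy)\Big|\le2\Lambda s.\tag{5.5}$$

For rational $s$ and $s'$, choose $N$ and $N'$ with $s/N=s'/N'$. Then (5.5) with $\sigma=\delta_y$ gives

$$|J_s(m,\delta_y)-J_{s'}(m,\delta_y)|\le2\Lambda(s+s').$$

By continuity this holds for all $s,s'$. Hence $J_s(m,\delta_y)$ converges uniformly, as $s\downarrow0$, to a continuous function $K(m,y)$.

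Every $\sigma\in\mathcal P$ is a limit of atomic measures of the above form as $N\to\infty$, so (5.5) implies (5.4). Finally,

$$V(m+s(m'-m))-V(m)=s\big(J_s(m,m')-J_s(m,m)\big),$$

and (5.4) shows that $K=\frac{\delta V}{\delta m}$. ∎

**Proof of Theorem 2.3.** By Propositions 4.2 and 4.3, $U$ is well defined and $\|U(t,\cdot,m)\|_{(T-t)}\le C$. It is continuous by Corollary 4.4.

*The derivative.* Lemma 5.3 applies to $U(t,x,\cdot)$ with $\Lambda$ independent of $(t,x)$. This follows from Proposition 5.1 for $t<T$, and from (5.2) for $t=T$. So $K=\frac{\delta U}{\delta m}$ exists. As the uniform limit of the quotients $J_s(m,\delta_y)$, it is jointly continuous and vanishes for $x\in\partial\Omega$.

*The estimates.* Let $t<T$, and let $\mu=\mu^+-\mu^-$ have total variation at most one. By (5.4),

$$\langle\mu,K(t,x,m,\cdot)\rangle=\lim_{s\downarrow0}\frac{U(t,x,(1-s)m+s\mu^+)-U(t,x,(1-s)m+s\mu^-)}s,$$

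uniformly in $x$. The numerator is a first difference with side $s\mu$. Subtracting it from the same expression for $m'$ produces a second difference with sides $s\mu$ and $(1-s)(m'-m)$.

Let $(k,\eta)$ denote either of the pairs

$$\big(K(t,\cdot,m,\cdot),\,1\big),\qquad\big(K(t,\cdot,m',\cdot)-K(t,\cdot,m,\cdot),\ \mathbf d_1(m,m')\big).$$

By (4.3), Proposition 5.1 and homogeneity, every signed measure $\mu$ satisfies

$$|\langle\mu,k(x,\cdot)\rangle|\le C\eta\,|\mu|_{T-t}=\sup_{\xi\in\mathcal B}\langle\mu,\xi\rangle,\qquad\mathcal B:=\{\xi\in\mathcal C^{2+\alpha,D}:\|\xi\|_{(T-t)}\le C\eta\}.$$

The set $\mathcal B$ is convex and compact in $\mathcal C(\Omega)$, and the inequality says that no measure separates $k(x,\cdot)$ from it. By the Hahn–Banach theorem, $k(x,\cdot)\in\mathcal B$. This proves the estimates in $y$ and the boundary condition $K=0$ for $y\in\partial\Omega$.

The balls of $\|\cdot\|_{(T-t)}$ are closed under uniform convergence, so Corollary 5.2 also passes to the limit:

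$$\Big\|\int_\Omega k(\cdot,y)\,\mu(dy)\Big\|_{(T-t)}\le C\eta\,|\mu|_0 .$$

Taking $\mu=\delta_y$ gives the estimates in $x$. A second-order difference quotient of Dirac masses at an interior point also has $|\mu|_0\le C$, and this choice bounds $D_x^2D_y^2k$. This proves (2.3).

*Conclusion.* The functions $U$ and $K$ are jointly continuous. As functions of $x$ and of $y$ respectively, they are bounded in $\mathcal C^2$ for $t\le T$, and in $\mathcal C^{2+\alpha}$ locally uniformly for $t<T$. By the Arzelà–Ascoli theorem, their first derivatives in these variables are jointly continuous for $t\le T$, and their second derivatives for $t<T$. Thus $U$ is regular, and Theorem 3.1 completes the proof. ∎

**Remark 5.4 (the terminal time).** Hypotheses 2.1 contain no first-order compatibility condition on $\{T\}\times\partial\Omega$, and neither do those of [7]. This has two consequences.

First, the equation cannot in general be imposed at $t=T$. If $F=1$, $G=0$ and $H=|p|^2/2$, it would read $0=1$ for $t=T$ and $x\in\partial\Omega$. Whenever the derivatives of $U$ do extend continuously to $t=T$, the equation extends with them.

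Second, the weight in (2.3) is sharp. Take $\Omega=[0,1]$, $a=1$, $H=p^2/2$, $F=0$ and

$$G(x,m)=g(x)\langle m,g\rangle,\qquad g(x)=x(1-x).$$

These data satisfy all the hypotheses of [7]. Let $\gamma\in W$ solve $\mathcal L_0\gamma=0$, $\gamma(T)=g$. For $m_0=0$ the solution is $u=0$, so for $m_0=s\delta_y$ estimate (4.3) gives $Du=O(s)$. Lemmas 4.1(ii) and 2.4(a) then give

$$\langle m(T),g\rangle=s\gamma(t_0,y)+O(s^2),\qquad u(t_0,x)=s\gamma(t_0,x)\gamma(t_0,y)+O(s^2).$$

Hence $K(t,x,0,y)=\gamma(t,x)\gamma(t,y)$.

For $t<T$, the equation forces $\gamma_{xx}(t,0)=0$. So $w=\gamma(t)-g$ has $w''(0)=2$, while $\|w\|_\infty\le2(T-t)$. The interpolation inequality

$$\|w''\|_\infty\le C\|w\|_\infty^{\frac\alpha{2+\alpha}}\|w\|_{2+\alpha}^{\frac2{2+\alpha}}$$

gives $\|w\|_{2+\alpha}\ge c(T-t)^{-\alpha/2}$. The $\mathcal C^{2+\alpha}$ norms of $K$ in $x$ and in $y$ therefore blow up at exactly the rate allowed by (2.3).
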